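\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Aut}{\mathrm{Aut}}

\title{Real freeness in every order and genus, and its $R$-transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend real second-order freeness to cumulants of any number of traces and to every term of their expansion in $1/N$. Independent ensembles, all but at most one of them orthogonally invariant, have such an expansion jointly as soon as each has one separately, and their mixed real free cumulants vanish in every order and genus. Our main result is the corresponding $R$-transform. In each order and genus it expresses the generating function of the moments by an explicit finite formula in the generating functions of the cumulants, whose terms are graphs on possibly nonorientable surfaces. It holds for any number of noncommuting matrices and their transposes. The rules of real second-order freeness and real infinitesimal freeness follow from two of its lowest cases.
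\end{abstract}

\section{Introduction}

Free probability describes the joint behaviour of large independent random matrices in terms of the behaviour of each one. Voiculescu's theorem \cite{V} does this for expected traces, and the $R$-transform makes the description computable. Mingo and Speicher \cite{MS} introduced second-order freeness to do the same for covariances of traces of complex matrices. Redelmeier \cite{R1} found that real matrices follow a different rule, with spoke diagrams for both relative orientations of two circles, and proved it for real Ginibre, Gaussian orthogonal and real Wishart matrices. Mingo and Popa \cite{MP} and Redelmeier \cite{R2} extended this theorem to orthogonally invariant ensembles.

The limiting covariance is one entry of a larger array. For polynomials $X_1,\dots,X_r$ in a typical real ensemble, the classical cumulants of the traces have an expansion
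\[
k_r(\Tr X_1,\dots,\Tr X_r)\sim\sum_{g=0,\frac12,1,\dots}N^{2-2g-r}\varphi_{g,r}(x_1,\dots,x_r).
\]
We call $r$ the order and $g$ the genus. The results above concern $(g,r)=(0,1)$ and $(0,2)$. C\'ebron and Mingo \cite{CM} found the rule for $(\frac12,1)$. In genus zero, Redelmeier \cite{R3} defined real second-order free cumulants and gave a construction of higher-order ones, and Speicher and Wendel \cite{SW} found the leading order of the cumulants of the entries of invariant symmetric matrices. Xu \cite{Xu} has treated $(0,2)$ for sums at general $\beta$. The complex theory is more complete. Collins, Mingo, \'Sniady and Speicher \cite{CMSS} developed freeness of all orders, and Borot, Charbonnier, Garcia-Failde, Leid and Shadrin \cite{BCGLS} extended it to all genera and found functional relations between the moments and the cumulants of one element. We do not know of earlier functional relations of this generality for real matrices.

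We treat every $(g,r)$ in the real case. Theorem~\ref{free} says that independent orthogonally invariant ensembles are free in all orders, up to any genus to which their own expansions exist. Theorem~\ref{R}, our main result, gives the functional relation. For a single symmetric matrix it reads as follows. Let $K(z)=z^{-1}+R(z)$ be the inverse of the limiting Cauchy transform, and put $\zeta_i=K(z_i)$. For $2g-2+r>0$,
\begin{multline}\label{intro}
\sum_{k_1,\dots,k_r\ge1}\frac{\varphi_{g,r}(x^{k_1},\dots,x^{k_r})}{\zeta_1^{k_1+1}\cdots\zeta_r^{k_r+1}}\\
=(-2)^r\,\partial_{\zeta_1}\cdots\partial_{\zeta_r}\sum_{\Gamma}\frac{1}{|\Aut\,\Gamma|}\prod_{\text{edges}}\left(-\frac{z_i-z_j}{\zeta_i-\zeta_j}\right)\prod_{\text{clusters }B}D_B .
\end{multline}
The sum is over a \emph{finite} set of graphs on surfaces, with faces labelled $1,\dots,r$ and with vertices grouped into clusters. The labels $i,j$ are those on the two sides of an edge, and $D_B$ is a divided difference of a generating function of cumulants. The general theorem has matrices in place of the $z_i$. It determines all mixed moments of any family of matrices and their transposes.

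Several ideas in the proofs come from earlier work. The passage from cumulants of entries to free cumulants follows \cite{CC,CMSS,BCGLS}, and Theorem~\ref{free} adapts that approach to the real case. Writing negative moments of characteristic polynomials as integrals over small positive matrices goes back at least to Fyodorov \cite{F}. Extracting Kontsevich-type graphs \cite{K} from such a dual integral by replicas is an idea of Br\'ezin and Hikami \cite{BH}. In the orientable case, graphs with weights like those in (\ref{intro}) appear in \cite{BCEG,BCG}, and Hock \cite{H} has studied the functional relations through the Laplace transform. Matrix-valued covariance formulas for Gaussian block matrices are in \cite{DMB}. Our functional relations are identities of formal power series. We make no claim about their convergence, and we do not treat general $\beta$.

Section~\ref{notation} fixes notation, and Section~\ref{models} describes the matrix models. Section~\ref{comb} contains exact formulas. In Section~\ref{asym} we pass to large $N$ and prove the $R$-transform formula. In Section~\ref{freeness} we prove freeness and recover the spoke formula. The resulting definitions are collected in Section~\ref{defs}.

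\section{Notation and definitions}\label{notation}

\subsection{Combinatorics}

We write $[n]=\{1,\dots,n\}$, $\pm[n]=[n]\cup(-[n])$ and $\delta(k)=-k$. A pairing of $\pm[n]$ is regarded both as a partition and as an involution. The number of blocks of a partition $\rho$ is $\#\rho$, the join is $\vee$, and the partition with one block is $1$. The \emph{loops} of a pairing $\pi$ are the blocks of $\pi\vee\delta$, and $\ell(\pi)$ is their number. Each loop consists of two cycles of $\pi\delta$ which are mirror images of each other, so $\pi\delta$ is a premap in the sense of \cite{R1}.

Given pairings $\gamma$ and $\pi$, take a triangle for each point of $\pm[n]$, with sides labelled $\gamma,\pi,\delta$, and glue like sides according to these pairings. We obtain a closed surface with $c=\#(\gamma\vee\pi\vee\delta)$ components, $2n$ faces and $3n$ edges. Its Euler characteristic is
\[
\chi=\ell(\gamma)+\ell(\pi)+\#(\gamma\vee\pi)-n\le 2c,
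\]
with equality exactly when all components are spheres.

\begin{definition}
Let $\mathcal S(\gamma)$ be the set of pairs $(\rho,\pi)$ in which $\pi$ is a pairing of $\pm[n]$, $\rho$ is a partition whose blocks are unions of loops of $\pi$, and $\rho\vee\gamma=1$. For such a pair we put
\[
s=\ell(\pi)-\#\rho,\qquad \eta=2-\chi+2s.
\]
\end{definition}

\begin{lemma}\label{euler}
Let $r=\ell(\gamma)$ and $(\rho,\pi)\in\mathcal S(\gamma)$. Then $\eta\ge\max(0,2(s-r+1))$, and $\eta=0$ exactly when all components are spheres and $c=s+1$. If $\rho=1$ and $\eta=0$, then either $\pi=\gamma$ or $\ell(\pi)<r$. The pair $(1,\gamma)$ has $\eta=0$.
\end{lemma}
\begin{proof}
We have $\eta=(2c-\chi)+2(s-c+1)$. A block of $\rho$ containing $q$ loops joins at most $q$ components, so $\rho\vee\gamma=1$ gives $c-1\le s$. Each component contains a loop of $\gamma$, so $c\le r$. This proves the first two claims. If $\rho=1$ and $\eta=0$, then $\ell(\pi)=c\le r$. If equality holds, $\chi=2r$ gives $\#(\gamma\vee\pi)=n$, so $\pi=\gamma$. The last claim is immediate.
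\end{proof}

\subsection{Loop functions}

Let $V$ be a complex vector space with a linear involution $x\mapsto x^t$. A \emph{word} is a nonempty sequence $w=(x_1,\dots,x_k)$ in $V$. Its length is $|w|=k$ and its transpose is $w^t=(x_k^t,\dots,x_1^t)$.

\begin{definition}
A \emph{loop function} $f$ on $V$ is a family of functions $f_r(w_1,\dots,w_r)$ of $r$ words, $r\ge1$. They are linear in each letter, symmetric in the words, and unchanged when any one word is rotated or transposed.
\end{definition}

Given letters $x_1,\dots,x_n$, put $x_{-k}=x_k^t$. Each loop of a pairing $\pi$ spells a word $(x_k,x_{\pi\delta(k)},x_{(\pi\delta)^2(k)},\dots)$, well defined up to rotation and transposition. We write $f[\pi]$ for the value of $f$ on these words, and $f[\pi|_B]$ for its value on the words of the loops contained in $B$. Conversely, multilinear functions $f[\pi](x_1,\dots,x_n)$ which are covariant under signed permutations of $\pm[n]$ define a loop function.

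\subsection{Random variables and matrices}

We write $k_n$ for the $n$th classical cumulant. It vanishes when its arguments split into two nonempty independent sets. We use the formula of Leonov and Shiryaev \cite{LS}: if $\tau$ is a partition of $[n]$ with blocks $T_1,\dots,T_r$, then
\begin{equation}\label{LS}
k_r\Big(\prod_{k\in T_1}\xi_k,\dots,\prod_{k\in T_r}\xi_k\Big)=\sum_{\rho\vee\tau=1}\ \prod_{B\in\rho}k_{|B|}(\xi_k:k\in B).
\end{equation}
For $i:\pm[n]\to[N]$, let $\Delta_\pi(i)$ be $1$ if $i\circ\pi=i$ and $0$ otherwise. Then
\[
\Tr_\gamma(X_1,\dots,X_n):=\sum_i\Delta_\gamma(i)\prod_{k=1}^n(X_k)_{i(k)i(-k)}
\]
is the product of the traces of the words spelled by $\gamma$.

An \emph{ensemble} is, for each $N$, a family of random $N\times N$ matrices with a fixed index set, whose entries are complex random variables with moments of all orders. Let $A$ be the free unital algebra on symbols for these matrices and their transposes, with its linear involution $t$ reversing products. We write $X$ for the random matrix given by $x\in A$, and $X_w$ for the product of the matrices in a word $w$. The formula
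\[
\varphi^N_r(w_1,\dots,w_r)=N^{r-2}k_r(\Tr X_{w_1},\dots,\Tr X_{w_r})
\]
defines a loop function on $A$. Genera always lie in $\{0,\frac12,1,\dots\}$.

\begin{definition}
A sequence of loop functions $f^N$ \emph{has an expansion to genus $G$} if all its values satisfy
\[
f_r^N=\sum_{g\le G}N^{-2g}f_{g,r}+o(N^{-2G}).
\]
For $G=\infty$ we require this for every finite $G$. An ensemble has an expansion to genus $G$ if $\varphi^N$ does. It has \emph{convergent fluctuations} if $\varphi_1^N$ and all $N^{2-r}\varphi^N_r$, $r\ge2$, converge. If moreover the limits for $r\ge3$ are zero, it has a \emph{second-order limit distribution}.
\end{definition}

The last condition is the one used in \cite{R1}.

\section{The matrix models}\label{models}

An ensemble is \emph{invariant} if its joint law is unchanged when all its matrices are conjugated by the same element of $O(N)$.

\begin{lemma}\label{entries}
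For an invariant ensemble there is a unique loop function $\kappa^N$ on $A$, defined on collections of $n\le N$ letters, such that
\[
k_n\big((X_1)_{i(1)i(-1)},\dots,(X_n)_{i(n)i(-n)}\big)=\sum_\pi\Delta_\pi(i)\,N^{2-n-\ell(\pi)}\kappa^N[\pi].
\]
\end{lemma}
\begin{proof}
The left side is an $O(N)$-invariant tensor in $(\C^N)^{\otimes 2n}$, and such tensors are spanned by the $\Delta_\pi$ \cite{B}. If $i$ is constant on the pairs of $\pi$ and takes distinct values on distinct pairs, only the term $\pi$ survives. Thus $\kappa^N[\pi]$ is $N^{n+\ell(\pi)-2}$ times the cumulant at such an $i$. This gives uniqueness, multilinearity and covariance.
\end{proof}

\begin{example}\label{three}
The three models of \cite{R1} are invariant. Let $Z$ have independent centred real Gaussian entries of variance $1/N$. On words in the generators, the only nonzero values of $\kappa^N$ are the following.
\begin{itemize}
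\item For the square Ginibre matrix $Z$, $\kappa_1^N((Z,Z^T))=1$.
\item For the GOE matrix $T=(Z+Z^T)/\sqrt2$, $\kappa_1^N((T,T))=1$.
\item For Wishart matrices $W_k=Z^TD_kZ$, with $Z$ rectangular and a family of constant matrices $D_k$ closed under transposition,
\[
\kappa_1^N((W_1,\dots,W_n))=N^{-1}\Tr(D_1\cdots D_n).
\]
\end{itemize}
In the first two cases only covariances occur. In the third, the entries used in the last proof involve disjoint sets of columns of $Z$ for different loops. Within one loop each column occurs twice, so Wick's formula has a single term.
\end{example}

\section{Combinatorial calculations}\label{comb}

\subsection{Moments and cumulants}

\begin{lemma}\label{exact}
For an invariant ensemble and $n\le N$ letters, $\varphi=\varphi^N$ and $\kappa=\kappa^N$ satisfy
\begin{equation}\label{MC}
\varphi[\gamma]=\sum_{(\rho,\pi)\in\mathcal S(\gamma)}N^{-\eta}\prod_{B\in\rho}\kappa[\pi|_B].
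\end{equation}
\end{lemma}
\begin{proof}
Expand the traces in entries, apply (\ref{LS}), and apply Lemma~\ref{entries} to each block. The resulting terms are indexed by $\mathcal S(\gamma)$. The indices must be constant on the blocks of $\gamma\vee\pi$, so the exponent of $N$ is
\[
\ell(\gamma)-2+\#(\gamma\vee\pi)+2\#\rho-n-\ell(\pi)=\chi-2-2s=-\eta.\qedhere
\]
\end{proof}

Since $\eta\ge0$, we may also read (\ref{MC}) with $N^{-1}$ as a formal variable, and with
\[
\varphi_r=\sum_gN^{-2g}\varphi_{g,r},\qquad\kappa_r=\sum_gN^{-2g}\kappa_{g,r}.
\]

\begin{lemma}\label{invert}
Formula (\ref{MC}) is a bijection $\kappa\mapsto\varphi$ of the loop functions with values in $\C[[N^{-1}]]$. For each $G$, the $\varphi_{g,r}$ with $g\le G$ and the $\kappa_{g,r}$ with $g\le G$ are universal polynomials in each other.
\end{lemma}
\begin{proof}
Fix $n$ letters and separate the terms with $\rho=1$. We obtain
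\begin{equation}\label{system}
(\varphi[\gamma])_\gamma=J_n(N^{-1})\,(\kappa[\pi])_\pi+\text{remainder}.
\end{equation}
Here $J_n$ is a matrix of polynomials, and the remainder is polynomial in $N^{-1}$ and in values of $\kappa$ on fewer letters. By Lemma~\ref{euler}, $J_n(0)$ is triangular with unit diagonal when the pairings are ordered by their number of loops. Hence $J_n$ is invertible over $\C[[N^{-1}]]$, and we solve by induction on $n$. The solution is multilinear. It is covariant under signed permutations because it is unique.
\end{proof}

We call the $\kappa_{g,r}$ the \emph{real free cumulants} of $\varphi$.

\subsection{Generating functions}

In this subsection $\varphi$ and $\kappa$ are any formal loop functions related by (\ref{MC}).

\begin{definition}
Fix letters $x_\lambda$ indexed by a finite set $\Lambda=-\Lambda$ of nonzero integers, with $x_{-\lambda}=x_\lambda^t$. A \emph{pencil} of size $d$ is an expression $P=\sum_\lambda a_\lambda\otimes x_\lambda$. The $a_\lambda$ are $d\times d$ matrices with $a_{-\lambda}=a_\lambda^T$, and their entries are linear forms in finitely many commuting indeterminates $u$.
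\end{definition}

For a sequence $w=(\lambda_1,\dots,\lambda_k)$ write $x_w=(x_{\lambda_1},\dots,x_{\lambda_k})$ and $a_w=a_{\lambda_1}\cdots a_{\lambda_k}$. For a $d\times d$ matrix $Q$ write $a_w(Q)=a_{\lambda_1}Qa_{\lambda_2}\cdots Qa_{\lambda_k}$. Given pencils $P_i$ with coefficients $a^i_\lambda$, we define
\begin{align*}
F_{g,r}(P_1,\dots,P_r)&=\sum_{w_1,\dots,w_r}\varphi_{g,r}(x_{w_1},\dots,x_{w_r})\prod_{i=1}^r\frac{\Tr\,a^i_{w_i}}{|w_i|},\\
C_{g,r}(Q_1,\dots,Q_r)&=\sum_{w_1,\dots,w_r}\kappa_{g,r}(x_{w_1},\dots,x_{w_r})\prod_{i=1}^r\frac{\Tr\big(a^i_{w_i}(Q_i)Q_i\big)}{|w_i|}.
\end{align*}
The sums are over nonempty sequences. Each argument $Q_i$ comes with a pencil of the same size, which we omit from the notation. For random matrices, $F_{g,r}$ is the genus $g$ coefficient of the joint cumulant of the series $-\log\det(I-P_i)$.

These series contain all the mixed moments. The \emph{cyclic pencil} of a word $(x_1,\dots,x_p)$ has size $p$ and coefficients $a_k=u_kE_{k,k+1}$, where the $E_{k,l}$ are matrix units and indices are taken modulo $p$. Modulo the squares of the $u_k$, a product $a_w$ is nonzero only if $w$ is an initial segment of a rotation of $(1,\dots,p)$ or of $(-p,\dots,-1)$. Among the sequences which use each $u_k$ once, exactly these $2p$ rotations have nonzero trace. Hence, for cyclic pencils of words $w_1,\dots,w_r$ in separate indeterminates,
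\begin{equation}\label{cyclic}
\Big[\prod u\Big]F_{g,r}(P_1,\dots,P_r)=2^r\varphi_{g,r}(w_1,\dots,w_r),
\end{equation}
where the left side is the coefficient of the product of all the indeterminates.

The next lemma replaces the sum over pairings by an integral over matrices of fixed size.

\begin{lemma}\label{dual}
Let $P$ be a pencil of size $d$. Let $W=Z^TZ$, where $Z$ is an $N\times d$ matrix of independent centred real Gaussian variables of variance $1/N$. Then, in $\C((N^{-1}))[[u]]$,
\[
\exp\sum_{g,r}\frac{N^{2-2g-r}}{2^rr!}F_{g,r}(P,\dots,P)=\E\exp\sum_{g,r}\frac{N^{2-2g-r}}{2^rr!}C_{g,r}(W,\dots,W).
\]
On the right, the expectation of each monomial in the entries of $W$ is read as a polynomial in $N^{-1}$.
\end{lemma}
\begin{proof}
For a loop function $f$ put
\[
\widehat f[\gamma]=\sum_\sigma\prod_{B\in\sigma}N^{2-\ell(\gamma|_B)}f[\gamma|_B],
\]
where $\sigma$ runs over the partitions whose blocks are unions of loops of $\gamma$. Grouping all pairs $(\rho,\pi)$ according to $\sigma=\rho\vee\gamma$ and using (\ref{MC}) on each block of $\sigma$ gives
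\begin{equation}\label{hat}
\widehat\varphi[\gamma]=\sum_\pi N^{\#(\gamma\vee\pi)-n}\,\widehat\kappa[\pi].
\end{equation}

There are $2^{k-1}(k-1)!=2^kk!/(2k)$ pairings of $\pm[k]$ with one loop. They give equal contributions after summation over the letters, because $a_{-\lambda}=a_\lambda^T$ and $x_{-\lambda}=x_\lambda^t$. By the exponential formula, the left side of the lemma is therefore
\[
\sum_{n\ge0}\frac1{2^nn!}\sum_{\lambda\in\Lambda^n}\sum_\gamma\widehat\varphi[\gamma]\,\Tr_\gamma(a_{\lambda_1},\dots,a_{\lambda_n}),
\]
with letters $x_{\lambda_1},\dots,x_{\lambda_n}$. In the same way, the exponential on the right side is
\[
\sum_{n\ge0}\frac1{2^nn!}\sum_{\lambda\in\Lambda^n}\sum_\pi\widehat\kappa[\pi]\sum_{j:\pm[n]\to[d]}\ \prod_{k=1}^n(a_{\lambda_k})_{j(k)j(-k)}\prod_{\{k,l\}\in\pi}W_{j(k)j(l)}.
\]
By Wick's formula the last product has expectation $\sum_\gamma N^{\#(\gamma\vee\pi)-n}\Delta_\gamma(j)$. The result now follows from (\ref{hat}).
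\end{proof}

\section{Asymptotic calculations}\label{asym}

\subsection{Limit distributions and highest order terms}

\begin{lemma}\label{limit}
Consider an invariant ensemble, and restrict $\varphi^N$ and $\kappa^N$ to a subspace $V=V^t$ of $A$.
\begin{enumerate}
\item The function $\varphi^N$ has an expansion to genus $G$ if and only if $\kappa^N$ does. The coefficients of $\kappa^N$ are then the real free cumulants of the coefficients of $\varphi^N$.
\item Put $\widetilde f_r=N^{-\max(r-2,0)}f_r$. Then $\widetilde\varphi^N$ converges if and only if $\widetilde\kappa^N$ does. In that case the limits for $r\le2$ satisfy the genus zero part of (\ref{MC}). The limits of $\widetilde\varphi_r^N$ vanish for all $r\ge3$ if and only if those of $\widetilde\kappa_r^N$ do.
\end{enumerate}
\end{lemma}
\begin{proof}
The entries of $J_n^{-1}$ are rational functions which are regular at $0$. Part 1 thus follows from (\ref{system}) by induction on $n$.

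For part 2, let $r=\ell(\gamma)$, and let $b$ be the number of blocks of $\rho$ with at least two loops. Then $\widetilde\varphi^N$ and $\widetilde\kappa^N$ satisfy (\ref{MC}) with $\eta$ replaced by
\[
\eta'=\eta+\max(r-2,0)-(s-b).
\]
We apply Lemma~\ref{euler}. If $s=0$, then $\eta'=\eta+\max(r-2,0)$. If $s\ge1$ and $r=1$, then $\eta\ge2s$ and $\eta'>0$. If $s\ge1$ and $r\ge2$, then
\[
\eta'=\big(\eta-(s-r+1)\big)+(b-1)\ge0,
\]
with equality exactly when $\eta=0$, $s=r-1$ and $b=1$.

So $\eta'\ge0$ always. For $r\le2$ the terms with $\eta'=0$ are those with $\eta=0$. For $r\ge3$ they have $\eta=0$ and a block with $r$ loops, and they include $(1,\gamma)$. The leading matrix in (\ref{system}) is therefore still triangular with unit diagonal, and for $r\ge3$ every surviving term contains a factor $\widetilde\kappa_r^N$. All the claims follow by induction on $n$.
\end{proof}

In genus zero the real formula reduces to the complex one. Let $\gamma$ spell $w_1,\dots,w_r$ without transposes. Keep only the terms of (\ref{MC}) with $\eta=0$ in which $\pi$ pairs positive points with negative ones, so that $\pi\delta$ permutes $[n]$. The resulting sum is the complex moment-cumulant formula of \cite{CMSS}. Let $\psi_r(w_1,\dots,w_r)$ be its value when the cumulant of order $q$ is $2^{1-q}\kappa_{0,q}$.

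\begin{lemma}\label{planar}
With $w^{(1)}=w$ and $w^{(-1)}=w^t$,
\[
\varphi_{0,r}(w_1,\dots,w_r)=\sum_{\varepsilon_2,\dots,\varepsilon_r=\pm1}\psi_r\big(w_1,w_2^{(\varepsilon_2)},\dots,w_r^{(\varepsilon_r)}\big).
\]
\end{lemma}
\begin{proof}
An orientation of the surface is a subset of $\pm[n]$ which each of $\gamma,\pi,\delta$ sends to its complement. The $2^r$ subsets with this property for $\gamma$ and $\delta$ correspond to choices of direction for the $r$ words. A term with $\eta=0$ has $2^c$ orientations, and $c=1+\sum_B(\ell(\pi|_B)-1)$. Count the term once for each orientation, with weight $2^{-c}$. This gives one half of the sum of $\psi_r$ over all $2^r$ choices of direction. Reversing all the directions does not change $\psi_r$.
\end{proof}

For $r=1$ the terms are the noncrossing partitions, so $\kappa_{0,1}$ is the usual free cumulant \cite{NS}.

\subsection{The $R$-transform}

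Let $\varphi$ and $\kappa$ again be formal loop functions related by (\ref{MC}). For a pencil $P$ put
\[
M=I+\sum_w\varphi_{0,1}(x_w)a_w,\qquad R(Q)=\sum_w\kappa_{0,1}(x_w)a_w(Q).
\]
The matrix $M$ is symmetric. Decomposing a noncrossing partition according to its first block gives $M=I+R(M)M$. This equation determines $M$ recursively, and we write it as
\begin{equation}\label{saddle}
M^{-1}+R(M)=I.
\end{equation}

Now let $P_1,\dots,P_r$ be pencils of sizes $d_1,\dots,d_r$ in disjoint sets of indeterminates, and let $M_i$ be the series of $P_i$. On $d_i\times d_j$ matrices define
\[
L_{ij}(H)=M_i^{-1}HM_j^{-1}-\sum_{v,w}\kappa_{0,1}(x_{vw})\,a^i_v(M_i)\,H\,a^j_w(M_j),
\]
where $v$ and $w$ are nonempty and $vw$ is their concatenation. This operator is the identity at $u=0$. It is symmetric for the form $\Tr(H'H^T)$, and $L_{ji}(H^T)=L_{ij}(H)^T$. We write $\Theta(H)=H^T$. Finally we put
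\begin{align*}
U_{0,1}(Q)&=C_{0,1}(Q)+\Tr\log Q,\\
U_{1/2,1}(Q)&=C_{1/2,1}(Q)-\Tr\log Q,
\end{align*}
and $U_{h,q}=C_{h,q}$ in all other cases.

A \emph{M\"obius graph} is a finite graph embedded in a closed surface so that all its faces are discs. The surface need not be connected or orientable. We allow an isolated vertex, lying alone on a sphere. The \emph{flags} are the two sides of each half-edge and the two orientations of each isolated vertex. An automorphism is a permutation of the flags induced by a homeomorphism.

\begin{definition}
A \emph{diagram of type $(g,r)$} is a M\"obius graph with $r$ faces labelled $1,\dots,r$, together with a partition of its vertices into \emph{clusters} $B$ and a genus $h_B$ for each cluster. We require that:
\begin{enumerate}
\item the graph becomes connected when each cluster is identified to a point;
\item a cluster of genus $0$ with one vertex has degree at least $3$;
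\item with $\deg B$ the sum of the degrees in $B$,
\[
\sum_B\big(2h_B+|B|-2+\tfrac12\deg B\big)=2g-2+r.
\]
\end{enumerate}
Automorphisms of a diagram preserve the face labels, and send clusters to clusters of the same genus. We write $\mathcal D_{g,r}$ for the set of isomorphism classes.
\end{definition}

If a diagram has an edge, then every cluster has positive degree and contributes at least $\frac12$ to the sum in condition 3. Hence $\mathcal D_{g,r}$ is finite.

\begin{definition}\label{weight}
The weight $\mathrm{wt}(\Gamma)$ of a diagram is computed as follows.

\emph{Edges.} Suppose the two sides of an edge lie in faces $i$ and $j$. Choose a $d_i\times d_j$ matrix unit $E$. Place $L_{ij}^{-1}(E)$ on one half-edge and $E$ on the other. In both matrices the rows belong to the first side and the columns to the second, so a matrix is transposed when its half-edge is crossed from the second side to the first.

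\emph{Vertices.} Going around a vertex of degree $k\ge1$, we meet corners in faces $i_1,\dots,i_k$, and we read a matrix $H_l$ between corners $l$ and $l+1$. The argument of this vertex is the pencil $P_{i_1}\oplus\dots\oplus P_{i_k}$ together with the matrix obtained from $M_{i_1}\oplus\dots\oplus M_{i_k}$ by adding $\tau_lH_l$ in block $(l,l+1)$ for each $l$ modulo $k$. Each half-edge has its own new variable $\tau_l$. The argument of an isolated vertex in face $i$ is $P_i$ with $M_i$.

\emph{Clusters.} Evaluate $U_{h_B,|B|}$ at the arguments of the vertices of $B$, and take the coefficient of the product of their variables $\tau$.

We multiply these coefficients over all clusters and sum over all choices of matrix units.
\end{definition}

The weight does not depend on the choices of sides, half-edges and directions. This follows from the symmetries of $L_{ij}$ and from the fact that $U_{h,q}$ is unchanged when one argument is transposed.

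We write $\equiv$ for equality of the coefficients of those monomials which contain an indeterminate from each of $P_1,\dots,P_r$. All monomials of $F_{g,r}(P_1,\dots,P_r)$ are of this kind, so such a congruence determines it.

\begin{theorem}\label{R}
The series $F_{g,r}=F_{g,r}(P_1,\dots,P_r)$ satisfy
\begin{align}
F_{0,1}&\equiv C_{0,1}(M_1)+\Tr\log M_1-\Tr M_1,\notag\\
F_{1/2,1}&\equiv C_{1/2,1}(M_1)-\Tr\log M_1-\tfrac12\Tr(\Theta\log L_{11}),\label{half}\\
F_{0,2}&\equiv C_{0,2}(M_1,M_2)-2\,\Tr\log L_{12},\label{two}
\end{align}
where the traces involving $L_{ij}$ are traces of operators on matrices. For $2g-2+r>0$,
\begin{equation}\label{graphs}
F_{g,r}\equiv2^r\sum_{\Gamma\in\mathcal D_{g,r}}\frac{\mathrm{wt}(\Gamma)}{|\Aut\,\Gamma|}.
\end{equation}
\end{theorem}

\begin{proof}
Take positive integers $m_1,\dots,m_r$. Let $P$ be the direct sum of $m_i$ copies of $P_i$ for each $i$. Its size is $d=\sum m_id_i$, and its series $M$ is the corresponding direct sum of the $M_i$. We index the summands by $\alpha,\beta,\dots$. Let $\mathcal F$ be the exponent on the left in Lemma~\ref{dual}. It is coefficientwise polynomial in the $m_i$, and
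\begin{equation}\label{replica}
[m_1\cdots m_r]\,\mathcal F=2^{-r}\sum_gN^{2-2g-r}F_{g,r}(P_1,\dots,P_r).
\end{equation}
We compute $\mathcal F$ in a second way.

\emph{A Gaussian integral.} Put $\hbar=N^{-1/2}$. Let $\langle\cdot\rangle$ denote expectation over real symmetric $d\times d$ matrices $H$ with density proportional to $e^{-\Tr H^2/4}$. We apply it coefficientwise to the ring $\mathcal R=\C[H]((\hbar))[[u]]$.

For $N\ge d$, the Wishart matrix $W$ has density proportional to $e^{S_0(Q)}$ on positive definite matrices \cite{Mu}, where
\[
S_0(Q)=\tfrac N2(\Tr\log Q-\Tr Q+d)-\tfrac{d+1}2\Tr\log Q .
\]
The function $\Tr\log Q-\Tr Q$ has a unique, nondegenerate maximum at $I$. For a polynomial $f$, Laplace's method gives
\[
\E f(W)=\frac{\langle f(I+\hbar H)\,e^{S_0(I+\hbar H)+\Tr H^2/4}\rangle}{\langle e^{S_0(I+\hbar H)+\Tr H^2/4}\rangle}.
\]
The exponents lie in $\hbar\,\C[H][[\hbar]]$. This is an exact identity in $\C[[\hbar]]$, since $\E f(W)$ is a polynomial in $\hbar^2$ and asymptotic expansions are unique. Apply it to each coefficient in Lemma~\ref{dual}. Up to a factor which does not involve $u$, we obtain
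\[
e^{\mathcal F}=\big\langle e^{S(I+\hbar H)+\Tr H^2/4}\big\rangle,
\]
where
\begin{equation}\label{action}
S(Q)=-\tfrac N2(\Tr Q-d)+\sum_{h,q}\frac{N^{2-2h-q}}{2^qq!}U_{h,q}(Q,\dots,Q)-\tfrac d2\Tr\log Q.
\end{equation}

\emph{Moving the base point.} Let $\xi=(M-I)/\hbar$. This matrix is symmetric and vanishes at $u=0$, so translation by $\xi$ is defined on $\mathcal R$ by Taylor's formula. The Gaussian identity
\[
\langle f(H)\rangle=\big\langle f(H+\xi)\,e^{-\Tr(\xi H)/2-\Tr\xi^2/4}\big\rangle
\]
holds for polynomials in each degree in $\xi$, and hence holds on $\mathcal R$. It allows us to replace $S(I+\hbar H)$ by $S(M+\hbar H)$.

The derivative of $U_{0,1}(Q)-\Tr Q$ in the direction $H$ is $\Tr((Q^{-1}+R(Q)-I)H)$, which vanishes at $M$ by (\ref{saddle}). The second derivative at $M$ is $-\Tr(HL(H))$, where $L$ acts on a block $H_{\alpha\beta}$ as $L_{ij}$ if $\alpha$ and $\beta$ are copies of $P_i$ and $P_j$. Thus
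\[
S(M+\hbar H)=S(M)-\tfrac14\Tr(HL(H))+Y(H),
\]
where $Y\in\hbar\,\C[H][[\hbar,u]]$ and $Y(0)=0$. Since $L$ is the identity at $u=0$, we may absorb the quadratic term into the Gaussian density. Again this is an identity for polynomials, in each degree in $L-\mathrm{id}$. Up to a term which does not involve $u$, we get
\begin{equation}\label{three-terms}
\mathcal F=S(M)-\tfrac12\log\det(L|_{\mathrm{Sym}})+\log\langle e^Y\rangle_L.
\end{equation}
Here $\mathrm{Sym}$ is the space of symmetric matrices, and $\langle\cdot\rangle_L$ is the centred Gaussian functional with covariance
\begin{equation}\label{cov}
\langle H\otimes H\rangle_L=\sum_E L^{-1}(E)\otimes(E^T+E),
\end{equation}
the sum being over the $d\times d$ matrix units.

\emph{The determinant.} The operator $L$ commutes with the projection $(\mathrm{id}+\Theta)/2$ onto $\mathrm{Sym}$, and $\Theta$ exchanges the blocks $(\alpha,\beta)$ and $(\beta,\alpha)$. So the middle term of (\ref{three-terms}) is
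\begin{equation}\label{det}
-\tfrac14\sum_{i,j}m_im_j\Tr\log L_{ij}-\tfrac14\sum_im_i\Tr(\Theta\log L_{ii}).
\end{equation}

\emph{The diagrams.} Each $U_{h,q}$ is a linear combination of products of functions of the forms $f(Q)=\Tr(a_w(Q)Q)$ and $f(Q)=\Tr\log Q$. For $k\ge1$, the part of $f(M+H)$ of degree $k$ in $H$ is a linear combination of terms
\[
\Tr(b_1H\cdots b_kH)=\sum_{\alpha_1,\dots,\alpha_k}\Tr\big(b_1^{\alpha_1}H_{\alpha_1\alpha_2}\cdots b_k^{\alpha_k}H_{\alpha_k\alpha_1}\big).
\]
Each $b_l$ is a product of the matrices $a_\lambda$ and $M^{\pm1}$, and so is block diagonal. The vertex rule of Definition~\ref{weight}, applied with $H_l=H_{\alpha_l\alpha_{l+1}}$, gives the sum of the $k$ cyclic rotations of this summand. Hence the part of degree $k$ is $1/k$ times the sum of the vertex rule over all labellings $\alpha_1,\dots,\alpha_k$ of the corners. The part of degree $0$ is the sum over $\alpha$ of the rule for an isolated vertex.

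The terms of $Y$ coming from the $U_{h,q}$ are therefore the clusters of positive degree which satisfy condition 2. A cluster $B$ carries the power $N^{2-2h_B-|B|-\deg B/2}$ and a factor $1/|B|!$. Using the factor $2^{-q}$ in (\ref{action}), it also carries $1/(2k)$ for each vertex of degree $k\ge1$ and $1/2$ for each isolated vertex.

By Wick's formula, $\log\langle e^Y\rangle_L$ is the sum over connected pairings of the half-edges of such clusters. The two terms of (\ref{cov}) are the untwisted and the twisted gluing of two half-edges, and both give the edge rule. They force the label $\alpha$ to be constant along each face. The sum over the labels is thus a sum over assignments of an index $i\in[r]$ to each face, with a factor $m_i$ for that face.

The numerical factors above, together with the factorial from $e^Y$, count the relabellings of clusters and vertices and the rotations and reflections of vertices. The orbits of these relabellings are the isomorphism classes, and the stabilizers are the automorphism groups. Each class therefore appears with the factor $1/|\Aut\,\Gamma|$. The terms $U_{h,q}(M,\dots,M)$ of $S(M)$ with $(h,q)\ne(0,1)$ supply the diagrams without edges, with the same normalization.

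It remains to account for the last term of (\ref{action}). It gives additional vertices, each with a factor $d=\sum m_id_i$. This shows that every term of (\ref{three-terms}) is coefficientwise polynomial in the $m_i$, so we may extract the coefficient of $m_1\cdots m_r$. A contribution which takes $m_i$ from such a factor $d$ has no face with index $i$. It contains no indeterminate of $P_i$, and is discarded under $\equiv$. In all other contributions the faces are labelled bijectively by $[r]$, and condition 3 says that the power of $N$ is $2-2g-r$.

We now compare with (\ref{replica}). The term of order $N$ in $S(M)$ gives $F_{0,1}$. At order $N^0$, the diagrams without edges and (\ref{det}) give (\ref{half}) and (\ref{two}). The negative powers of $N$ give (\ref{graphs}).
\end{proof}

\begin{remark}
In (\ref{graphs}), the diagram without edges contributes $C_{g,r}(M_1,\dots,M_r)$. All other diagrams involve only $C_{h,q}$ with $2h+q<2g+r$. The theorem therefore also computes the cumulants from the moments.
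\end{remark}

\subsection{One symmetric matrix}

Let $x=x^t$ and $P_i=u_ix$, and put $\zeta_i=1/u_i$. Then $z_i=u_iM_i$ is the Cauchy transform at $\zeta_i$. Write $x^{\cdot k}$ for the word consisting of $k$ letters $x$, and put
\begin{gather*}
c_{h,q}(z_1,\dots,z_q)=\sum_{k_1,\dots,k_q\ge1}\kappa_{h,q}(x^{\cdot k_1},\dots,x^{\cdot k_q})\prod_i\frac{z_i^{k_i}}{k_i},\\
K(z)=\frac1z+c_{0,1}'(z),\qquad y(z)=c_{1/2,1}'(z)-\frac1z.
\end{gather*}
Equation (\ref{saddle}) reads $K(z_i)=\zeta_i$. Square brackets denote divided differences, with derivatives at repeated nodes.

\begin{corollary}\label{scalar}
For these pencils, $\mathrm{wt}(\Gamma)$ is the product of the factors $\omega_{ij}=-1/K[z_i,z_j]$ over the edges and of factors $D_B$ over the clusters. To obtain $D_B$, start from $c_{h_B,|B|}$, adding $\log z$ in type $(0,1)$ and subtracting it in type $(\frac12,1)$. In the variable of a vertex with corners in faces $i_1,\dots,i_k$, apply $f\mapsto f'[z_{i_1},\dots,z_{i_k}]$. In the variable of an isolated vertex in face $i$, evaluate at $z_i$. In particular, (\ref{intro}) holds.
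\end{corollary}
\begin{proof}
We have $L_{ij}=-u_iu_jK[z_i,z_j]$. For $f(z)=z^n$, the vertex rule gives $u_{i_1}\cdots u_{i_k}$ times $n$ times the complete symmetric polynomial of degree $n-k$ in $z_{i_1},\dots,z_{i_k}$. This is $u_{i_1}\cdots u_{i_k}f'[z_{i_1},\dots,z_{i_k}]$. The same formula holds for the logarithm, as one sees by expanding $\Tr\log(I+M^{-1}H)$. A face has as many corners as sides of edges, so the factors $u_i$ cancel. Finally, $\partial_{\zeta_1}\cdots\partial_{\zeta_r}$ annihilates the terms discarded under $\equiv$.
\end{proof}

\begin{example}
We compute the $1/N$ correction to the covariance. Abbreviate $K[z_i,z_j,z_k]$ to $K_{ijk}$, and similarly for four nodes. The diagrams of type $(\frac12,2)$ with edges contribute the following terms to $F_{1/2,2}$, together with the terms obtained by exchanging $1$ and $2$.
\begin{itemize}
\item One vertex of degree four: $2K_{1112}\omega_{11}\omega_{12}+\frac12K_{1122}\omega_{12}^2$.
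\item Two vertices joined by three edges: $K_{112}^2\omega_{11}\omega_{12}^2$.
\item One vertex of genus $\frac12$ and degree two: $y[z_1,z_2]\omega_{12}$.
\item One cluster with degrees two and zero: $\frac12\omega_{11}\partial_1^2c_{0,2}$.
\item Two clusters joined by a bridge:
\[
\omega_{11}\big(y(z_1)+K_{111}\omega_{11}\big)\big(2K_{112}\omega_{12}+\partial_1c_{0,2}\big).
\]
\end{itemize}
With $\Psi=c_{0,2}(z_1,z_2)-2\log(-K[z_1,z_2])$ and $\partial_i=\partial/\partial z_i$, they combine to give
\begin{multline*}
F_{1/2,2}\equiv c_{1/2,2}(z_1,z_2)+2y[z_1,z_2]\omega_{12}+K_{1122}\omega_{12}^2\\
+\sum_{i=1}^2\omega_{ii}\Big(\big(y(z_i)+\tfrac12K''(z_i)\omega_{ii}\big)\partial_i\Psi+\tfrac12\partial_i^2\Psi\Big).
\end{multline*}

For type $(1,1)$, the gluings with one face are counted by the terms linear in $d$ in $\langle\Tr H^4\rangle$, $\langle(\Tr H^3)^2\rangle$ and $\langle\Tr H\,\Tr H^3\rangle$. These coefficients are $5$, $42$ and $6$, and we find
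\[
F_{1,1}\equiv c_{1,1}+\frac{5K'''}{24K'^2}-\frac{7K''^2}{24K'^3}+\frac{yK''}{2K'^2}-\frac{y'+y^2+(\partial_1\partial_2c_{0,2})(z,z)}{2K'}.
\]

For the GOE, $K=z+1/z$ and $y=-1/z$. The first formula then gives the second term of $\mathrm{Var}(\Tr T^2)=4+4/N$. The second gives the known coefficients $5$ and $52$ of $N^{-1}$ in $\E\,\Tr T^4$ and $\E\,\Tr T^6$.
\end{example}

\section{Freeness}\label{freeness}

Consider one ensemble for each colour $c\in[C]$. Let $A$ be the algebra of their union, and $A_c\subseteq A$ the subalgebra of colour $c$. A collection of words is \emph{mixed} if each letter is taken from some $A_c$ and at least two colours are used.

\begin{theorem}\label{free}
Suppose that the ensembles are independent and that all but at most one of them are invariant.
\begin{enumerate}
\item Let $0\le G\le\infty$. If each ensemble has an expansion to genus $G$, then so does their union. For every $r$ and every $g\le G$, its real free cumulant $\kappa_{g,r}$ vanishes on mixed collections.
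\item If each ensemble has convergent fluctuations, then so does their union, and $\kappa_{0,1}$ and $\kappa_{0,2}$ vanish on mixed collections. If each has a second-order limit distribution, then so does their union.
\end{enumerate}
\end{theorem}
\begin{proof}
Conjugate the exceptional ensemble, if there is one, by an independent Haar orthogonal matrix $O$. This does not change the joint law of the traces. Indeed, we may conjugate all the matrices by $O^T$, and given $O$ the other ensembles keep their joint law. So we may assume that every ensemble is invariant, and then so is the union.

By Lemma~\ref{entries}, the value of $\kappa^N$ on a mixed collection is a multiple of a classical cumulant whose arguments split into two independent sets. It is therefore zero. On a collection of one colour, $\kappa^N$ is the function attached to that ensemble alone, and Lemma~\ref{limit} gives its asymptotic behaviour. By multilinearity, $\kappa^N$ has the required behaviour on $V=A_1+\dots+A_C$. The other direction of Lemma~\ref{limit} gives the conclusions for words in $V$. Every element of $A$ is a linear combination of products of elements of $V$, so the expansions or limits of $\varphi^N$ exist on all of $A$.
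\end{proof}

In part 1 the joint coefficients $\varphi_{g,r}$ are thus universal polynomials in the coefficients of the separate ensembles. If a pencil is a sum of pencils of different colours, then each $C_{g,r}$ is the sum of the corresponding series, and Theorem~\ref{R} computes the joint moments from this sum. The hypothesis on the separate expansions is necessary, since they are restrictions of the joint one.

We now recover the earlier rules. Write $\varphi=\varphi_{0,1}$. Letters $x_1,\dots,x_p$ are \emph{centred} if $\varphi(x_i)=0$ for all $i$. They are \emph{cyclically alternating} if $p=1$ or if cyclically adjacent letters have different colours.

\begin{corollary}\label{spokes}
Suppose that $\kappa_{0,1}$ and $\kappa_{0,2}$ vanish on mixed collections. Then the $A_c$ are free. Let $x_1,\dots,x_p$ and $y_1,\dots,y_q$ be centred and cyclically alternating. Then $\varphi_{0,2}(x_1\cdots x_p,y_1\cdots y_q)=0$ if $p\ne q$. If $p=q\ge2$, then, with indices modulo $p$,
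\[
\varphi_{0,2}(x_1\cdots x_p,y_1\cdots y_p)=\sum_{k=0}^{p-1}\Big(\prod_{i=1}^p\varphi(x_iy_{k-i})+\prod_{i=1}^p\varphi(x_iy_{k+i}^t)\Big).
\]
If $\kappa_{1/2,1}$ also vanishes on mixed words and $p\ge2$, then $\varphi_{1/2,1}(x_1\cdots x_p)$ is $0$ for $p$ odd, and is $\prod_{i=1}^{p/2}\varphi(x_ix_{i+p/2}^t)$ for $p$ even.
\end{corollary}
\begin{proof}
Freeness is equivalent to the vanishing of the mixed $\kappa_{0,1}$ \cite{NS}. Formulas (\ref{half}) and (\ref{two}) involve only the cumulants mentioned in the statement, so we may set all others equal to zero.

Use the cyclic pencils of the two words, with coefficients $a_\lambda$ and $b_\mu$, and work modulo the squares of the indeterminates. A nonzero product $a_w$ with $|w|\ge2$ uses two colours, and the single letters are centred. Hence $R(I)=0$ and $M_1=I$. Similarly $M_2=I$. For the same reason $L_{12}=\mathrm{id}-\Phi$, where
\[
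\Phi(H)=\sum_{\lambda,\mu}\varphi(x_\lambda y_\mu)\,a_\lambda Hb_\mu .
\]
Unless $p=q=1$, the term $C_{0,2}(I,I)$ does not contribute to the coefficient in (\ref{cyclic}). The other term of (\ref{two}) is
\[
2\sum_{l\ge1}\frac{\Tr\,\Phi^l}l=\sum_{l\ge1}\frac2l\sum_{\lambda,\mu}\Tr(a_{\lambda_1}\cdots a_{\lambda_l})\,\Tr(b_{\mu_l}\cdots b_{\mu_1})\prod_{i=1}^l\varphi(x_{\lambda_i}y_{\mu_i}).
\]
The product of all the indeterminates occurs only when $l=p=q$. The $2p$ possible sequences $\lambda$ contribute equally. For $\lambda=(1,\dots,p)$, the possible sequences $\mu$ are $\mu_i=k-i$ and $\mu_i=-(k+i)$. The coefficient is therefore four times the claimed sum, and (\ref{cyclic}) gives the result.

For the last claim take both pencils in $\Phi$ to be that of $(x_1,\dots,x_p)$. The operator $H\mapsto(aHb)^T$ has trace $\Tr(ab^T)$. So the contributing part of (\ref{half}) is
\[
\sum_{l\ge1}\frac1{2l}\sum_{\lambda,\mu}\Tr(a_{\lambda_1}\cdots a_{\lambda_l}a_{-\mu_1}\cdots a_{-\mu_l})\prod_{i=1}^l\varphi(x_{\lambda_i}x_{\mu_i}).
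\]
We must have $p=2l$. Each of the $4l$ possible sequences gives the claimed product, and (\ref{cyclic}) again gives the result.
\end{proof}

The first rule is the real second-order freeness of \cite{R1}, and the second is the real infinitesimal freeness of \cite{CM}. Theorem~\ref{free}(2) and Corollary~\ref{spokes} thus contain the main theorem of \cite{R1} for its three models, and its extension to invariant ensembles in \cite{MP,R2}.

By Example~\ref{three} and Lemma~\ref{limit}, Theorem~\ref{free}(1) applies to Ginibre and GOE matrices with $G=\infty$. It applies to Wishart matrices with any $G$ to which the quantities $N^{-1}\Tr(D_1\cdots D_n)$ have expansions. For $G=0$ this asks only that they converge, and already gives a rule for the cumulants of any number of traces.

\section{The main definitions}\label{defs}

The property established in Theorem~\ref{free} can be stated without reference to matrices.

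\begin{definition}
A \emph{real noncommutative probability space of genus $G$} is a unital algebra $A$, with a linear involution $t$ reversing products, together with symmetric multilinear functionals $\varphi_{g,r}:A^r\to\C$ for $g\le G$ and $r\ge1$. These are tracial and $t$-invariant in each argument. We require that $\varphi_{0,1}(1)=1$, and that every other $\varphi_{g,r}$ vanish when one of its arguments is $1$.
\end{definition}

Multiplying the letters of each word makes $\varphi$ a loop function. Lemma~\ref{invert} then defines its real free cumulants $\kappa_{g,r}$ for $g\le G$.

\begin{definition}
Unital subalgebras $A_1,\dots,A_C$ of such a space, each stable under $t$, are \emph{real free to genus $G$} if $\kappa_{g,r}$ vanishes on mixed collections for all $r\ge1$ and all $g\le G$. Ensembles are \emph{asymptotically real free to genus $G$} if their union has an expansion to genus $G$ in which their algebras are real free to genus $G$.
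\end{definition}

In these terms, independent ensembles, all but at most one of them orthogonally invariant, are asymptotically real free to genus $G$ if and only if each of them has an expansion to genus $G$. The series $C_{g,r}$ are additive for such ensembles, and Theorem~\ref{R} recovers every joint moment from them.

\begin{thebibliography}{99}

\bibitem{BCEG} R. Belliard, S. Charbonnier, B. Eynard and E. Garcia-Failde, Topological recursion for generalised Kontsevich graphs and $r$-spin intersection numbers, arXiv:2105.08035.

\bibitem{BCG} G. Borot, S. Charbonnier and E. Garcia-Failde, Topological recursion for fully simple maps from ciliated maps, arXiv:2106.09002.

\bibitem{BCGLS} G. Borot, S. Charbonnier, E. Garcia-Failde, F. Leid and S. Shadrin, Functional relations for higher-order free cumulants, arXiv:2112.12184.

\bibitem{B} R. Brauer, On algebras which are connected with the semisimple continuous groups, \emph{Ann. of Math.} 38 (1937).

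\bibitem{BH} E. Br\'ezin and S. Hikami, Vertices from replica in a random matrix theory, arXiv:0704.2044.

\bibitem{CC} M. Capitaine and M. Casalis, Cumulants for random matrices as convolutions on the symmetric group, II, \emph{J. Theoret. Probab.} 20 (2007).

\bibitem{CM} G. C\'ebron and J. A. Mingo, Infinitesimal freeness for orthogonally invariant random matrices, arXiv:2506.05139.

\bibitem{CMSS} B. Collins, J. A. Mingo, P. \'Sniady and R. Speicher, Second order freeness and fluctuations of random matrices III. Higher order freeness and free cumulants, \emph{Doc. Math.} 12 (2007).

\bibitem{DMB} M. Diaz, J. A. Mingo and S. T. Belinschi, On the global fluctuations of block Gaussian matrices, \emph{Probab. Theory Related Fields} 176 (2020).

\bibitem{F} Y. V. Fyodorov, Negative moments of characteristic polynomials of random matrices: Ingham--Siegel integral as an alternative to Hubbard--Stratonovich transformation, \emph{Nuclear Phys. B} 621 (2002).

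\bibitem{H} A. Hock, Laplace transform of the $x$--$y$ symplectic transformation formula in topological recursion, \emph{Commun. Number Theory Phys.} 17 (2023).

\bibitem{K} M. Kontsevich, Intersection theory on the moduli space of curves and the matrix Airy function, \emph{Comm. Math. Phys.} 147 (1992).

\bibitem{LS} V. P. Leonov and A. N. Shiryaev, On a method of calculation of semi-invariants, \emph{Theory Probab. Appl.} 4 (1959).

\bibitem{MP} J. A. Mingo and M. Popa, Real second order freeness and Haar orthogonal matrices, arXiv:1210.6097.

\bibitem{MS} J. A. Mingo and R. Speicher, Second order freeness and fluctuations of random matrices I. Gaussian and Wishart matrices and cyclic Fock spaces, \emph{J. Funct. Anal.} 235 (2006).

\bibitem{Mu} R. J. Muirhead, \emph{Aspects of Multivariate Statistical Theory}, Wiley, 1982.

\bibitem{NS} A. Nica and R. Speicher, \emph{Lectures on the Combinatorics of Free Probability}, Cambridge University Press, 2006.

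\bibitem{R1} C. E. I. Redelmeier, Real second-order freeness and the asymptotic real second-order freeness of several real matrix models, arXiv:1101.0422.

\bibitem{R2} C. E. I. Redelmeier, Topological expansion for Haar-distributed orthogonal matrices and second-order freeness of orthogonally invariant ensembles, arXiv:1511.01087.

\bibitem{R3} C. E. I. Redelmeier, Real and quaternionic second-order free cumulants and connections to matrix cumulants, arXiv:1808.10589.

\bibitem{SW} R. Speicher and A. Wendel, Entrywise application of non-linear functions on orthogonally invariant matrices, arXiv:2412.06943.

\bibitem{V} D. Voiculescu, Limit laws for random matrices and free products, \emph{Invent. Math.} 104 (1991).

\bibitem{Xu} J. Xu, Central limit theorem for continuous $N$-particle systems in fixed- and high-temperature: single level, arXiv:2610.27166.

\end{thebibliography}

\end{document}
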